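\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\Large Determination of Convex Bodies by Sections and Caps\\ Tangent to a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A hyperplane tangent to a sphere inside a convex body defines a section and a cap of the body. We show that, in every dimension, the volumes of these sections and caps determine the body, provided that the radius of the sphere is at most an absolute constant times the distance from its center to the boundary. No smoothness, symmetry or bound on the diameter is assumed.

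For spheres of arbitrary radius, in Euclidean, spherical and hyperbolic space, we prove local uniqueness with a two-sided Lipschitz estimate. In particular, only finitely many bodies between two given balls can share the same data. The proofs use a wave equation on the exterior of the sphere.
\end{abstract}

\section{Introduction}

By a classical theorem of Minkowski and Funk, an origin-symmetric convex body is determined by the volumes of its central hyperplane sections, see \cite{Gardner}. Symmetry can be dropped if the volumes of the two parts into which each central hyperplane cuts the body are known as well. The reason is that these data are the spherical Radon transform and the hemispherical transform of two powers of the radial function. For hyperplanes that miss the origin this linear structure is lost, and much less is known.

Barker and Larman \cite{BL} asked whether a convex body is determined by the volumes of its sections by the hyperplanes tangent to a sphere in its interior. The analogous question for the volumes of the caps cut off by these hyperplanes is Problem~1.4 of Yaskin and Zhang \cite{YZ}. Positive answers are known for polytopes \cite{Yaskin}, for planar bodies with two circles in place of one \cite{YZ}, and for certain bodies of revolution with constant sections \cite{HR}. First-order results for bodies close to the inner body are in \cite{MM}. However, Haddad \cite{Haddad} recently constructed a convex body in $\R^4$, other than a ball, whose sections tangent to the unit sphere all have the same volume. Thus sections alone do not suffice.

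Kurusa and \'Odor \cite{KO} considered sections and caps together. They proved that a convex body with the same constant section and cap volumes as a ball is that ball. This leaves the general problem: \emph{do sections and caps together determine an arbitrary convex body?} In the plane this is elementary, since the derivative of the cap area and the length of the chord locate the endpoints of the chord. In higher dimensions the data give only the volume and the centroid of each section, and no such pointwise argument is available.

In this paper we give an affirmative answer in all dimensions, up to an absolute constant factor in the radius of the sphere. For larger spheres we obtain local uniqueness and finiteness, but not global uniqueness.

\subsection{Statement of the main results}

Let $n\geq2$ and let $\Sp^n(\lambda)$ be the simply connected space of constant curvature $\lambda$. We write $B(p,r)$ for a closed geodesic ball and identify the unit tangent vectors at $p$ with $\Sn$. If $\lambda>0$, all radii are less than $\pi/(2\sqrt\lambda)$.

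\begin{definition}[Section and cap function]
For $u\in\Sn$ let $H_u$ be the hyperplane that touches $B(p,r)$ in direction $u$, and let $H_u^+$ be the closed half-space bounded by $H_u$ that does not contain $p$. For a convex body $K$ we set
\[
 S_K(u)=\vol_{n-1}(K\cap H_u),\qquad C_K(u)=\vol_n(K\cap H_u^+).
\]
\end{definition}

Our main result concerns Euclidean space.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $n\geq2$, let $K,L\subset\R^n$ be convex bodies containing $B(p,R)$, and let $0<r\leq c_0R$. If $S_K=S_L$ and $C_K=C_L$, then $K=L$.
\end{theorem}

At the cost of a factor of order $n$, nothing has to be assumed about the second body.

\begin{corollary}\label{cor:all}
If $K\subset\R^n$ is a convex body containing $B(p,R)$ and $0<r\leq c_0R/(2n)$, then $S_K$ and $C_K$ determine $K$ among all convex bodies in $\R^n$.
\end{corollary}

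The second theorem covers all curvatures and all radii. For $0<r_1<r_2$ let $\K(r_1,r_2)$ be the set of convex bodies $K\subset\Sp^n(\lambda)$ with $B(p,r_1)\subseteq K\subseteq B(p,r_2)$. We denote by $\varrho_K$ the geodesic radial function of $K$ at $p$, by $\|\cdot\|_q$ the norm of $L^q(\Sn)$, and by $H^t$ the $L^2$-Sobolev space of order $t$ on $\Sn$.

\begin{theorem}\label{thm:local}
Let $\lambda\in\R$ and $0<r<r_1<r_2$. There are $\eta,c,C>0$, depending only on $n,\lambda,r,r_1,r_2$, such that
\begin{equation}\label{eq:bilip}
 c\,\|\varrho_K-\varrho_L\|_2\leq \|S_K-S_L\|_{H^{n/2-1}}+\|C_K-C_L\|_{H^{n/2}}\leq C\,\|\varrho_K-\varrho_L\|_2
\end{equation}
for all $K,L\in\K(r_1,r_2)$ with $\|\varrho_K-\varrho_L\|_\infty\leq\eta$. Moreover, there is $r_0=r_0(n,\lambda,r_1,r_2)>0$ such that, for $r\leq r_0$, \eqref{eq:bilip} holds for all $K,L\in\K(r_1,r_2)$.
\end{theorem}

\begin{corollary}\label{cor:finite}
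For every $r<r_1$, the number of bodies in $\K(r_1,r_2)$ with given section and cap functions is bounded in terms of $n,\lambda,r,r_1,r_2$.
\end{corollary}

The idea is to use the difference of the indicator functions of $K$ and $L$ as the source of a wave equation. A certain quadratic expression $Q$ in this source vanishes when the data agree, and we show that it is positive when $K\neq L$. In Section~2 we define $Q$ and prove the energy estimates. In Section~3 we pass to the projective model and express $Q$ through sections and caps. Theorem~\ref{thm:local} is proved in Section~4, and Theorem~\ref{thm:main} in Section~5.

\section{The Wave Equation on a Lens}

This section is purely analytic and uses the classical multiplier method for hyperbolic equations, see e.g.\ \cite{CH}. Its goal is the two lower bounds in Lemmas~\ref{lem:flat} and~\ref{lem:thin}.

We work with points $(s,\theta)\in[0,\pi/2)\times\Sn$, and double integrals are taken with respect to $ds\,d\theta$. The symbols $\nabla$, $\dv$, $\Delta$ and the distance $d$ refer to $\Sn$. Put
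\[
 \mu(s)=\cos^{2-n}s,\qquad \nu=\mu'/\mu=(n-2)\tan s,
\]
and consider the equation
\begin{equation}\label{eq:wave}
 \partial_s(\mu\,\partial_sU)-\mu\,\Delta U=F.
\end{equation}
For a solution $U$ we write
\[
 P=\mu\,\partial_sU,\qquad V=\nabla U,\qquad E=P^2/\mu+\mu|V|^2 .
\]
Both $|P|$ and $\mu|V|$ are at most $\sqrt{\mu E}$.

\begin{definition}[Lens]
Let $0<v<1$. A \emph{lens of slope $v$} consists of $v$-Lipschitz functions $a\leq b$ from $\Sn$ to $(0,\pi/2)$ and a locally constant function $\varsigma\colon\{a<b\}\to\{-1,1\}$. We put
\[
 h=b-a,\qquad D=\{(s,\theta):a(\theta)<s<b(\theta)\},\qquad \chi=\varsigma\,\mathbf 1_D .
\]
\end{definition}

We set $\varsigma=0$ where $h=0$. A Lipschitz function that vanishes wherever $h=0$ remains Lipschitz after multiplication by $\varsigma$.

Let $F$ be bounded, measurable and zero outside $D$. The \emph{forward solution} $U^+$ of \eqref{eq:wave} is the one that vanishes for $s\leq\min a$. The \emph{backward solution} $U^-$ is the one that vanishes for $s\geq\max b$. They are obtained by expanding $F$ in spherical harmonics and solving an ordinary differential equation for each coefficient. For finite expansions we have
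\[
 \partial_sE=2\dv(PV)+2PF/\mu+\nu\,(\mu|V|^2-P^2/\mu).
\]
Integration over $\Sn$ and Gronwall's lemma show that the expansions of $P$ and $V$ converge in $L^2(\Sn)$, locally uniformly in $s$. We multiply the identity by a Lipschitz function $\varphi\geq0$, integrate over a strip $[s_0,s_1]\times\Sn$, use $2|P||V|\leq E$, and pass to the limit. This gives
\begin{equation}\label{eq:energy}
 \pm\Big[\int\varphi E\,d\theta\Big]_{s_0}^{s_1}+\iint\big(\mp\partial_s\varphi-|\nabla\varphi|-\nu\varphi\big)E\ \leq\ \pm2\iint\frac{\varphi PF}{\mu}
\end{equation}
for either choice of signs. Similarly, if $\Psi$ is Lipschitz and $\Psi P$ vanishes at both ends of the strip, then
\begin{equation}\label{eq:weak}
 \iint\Psi F=\iint\big(\mu\nabla\Psi\cdot V-P\,\partial_s\Psi\big).
\end{equation}

Write $[x]_0^1=\min\{1,\max\{0,x\}\}$. For $\delta,\tau>0$ we use the Lipschitz functions
\[
 \sigma=\Big[\frac{s-a}{h+\delta}\Big]_0^1,\qquad \zeta=\Big[\frac{s-b}{\tau}\Big]_0^1,
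\]
and the layer $Z_\tau=\{b<s<b+\tau\}$. Where $0<\sigma<1$ we have $\nabla\sigma=-((1-\sigma)\nabla a+\sigma\nabla b)/(h+\delta)$. Hence, almost everywhere,
\begin{equation}\label{eq:cutoff}
 \partial_s\sigma-|\nabla\sigma|\geq\frac{1-v}{h+\delta}\,\mathbf 1_D,\qquad
 \partial_s\zeta-|\nabla\zeta|\geq\frac{1-v}{\tau}\,\mathbf 1_{Z_\tau}.
\end{equation}

\begin{lemma}[Energy estimate]\label{lem:energy}
Almost everywhere, $E^+=0$ on $\{s<a\}$ and $E^-=0$ on $\{s>b\}$. Let $\varphi$ be positive and locally Lipschitz on $(0,\pi/2)\times\Sn$, let $\rho\geq0$ be measurable, and suppose that for one choice of sign
\[
 \mp\partial_s\log\varphi-|\nabla\log\varphi|-\nu\geq\rho\quad\text{a.e.\ in }D.
\]
Then, with $\rho_D=\rho+(1-v)/h$,
\[
 \iint_D\rho_D\,\varphi E^\pm\leq 11\iint_D\frac{\varphi F^2}{\mu\rho_D}.
\]
\end{lemma}

\begin{proof}
We treat $U^+$. For $U^-$ one uses the lower signs in \eqref{eq:energy} and exchanges the roles of $a$ and $b$, and of $1/\mu$ and $\mu$ in the first weight below.

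For the weight $(a-s)_+/\mu$ the right-hand side of \eqref{eq:energy} is zero, while the coefficient of $E^+$ is at least $(1-v)/\mu$ on $\{s<a\}$. This proves the first claim.

Next take the weight $\varphi e^{-\sigma}(1-\zeta)$. By \eqref{eq:cutoff}, the coefficient of $E^+$ on $Z_\tau$ is bounded below uniformly in $\tau$, and $\iint_{Z_\tau}E^+\to0$ as $\tau\to0$. With $\rho_\delta=\rho+(1-v)/(h+\delta)$ we obtain
\[
 \iint_D\rho_\delta\,\varphi e^{-\sigma}E^+\leq2\iint_D\varphi e^{-\sigma}\frac{|P^+F|}{\mu}.
\]
By the Cauchy--Schwarz inequality, the left-hand side is therefore at most $4\iint_D\varphi F^2/(\mu\rho_\delta)$. Now use $e^{-\sigma}\geq1/e$ and let $\delta\to0$.
\end{proof}

Let $J\subset(0,\pi/2)$ be a compact interval containing the values of $a$ and $b$, and let $f,g$ be smooth positive functions near $J$. For the source $F=f\chi$ we define
\begin{equation}\label{eq:Q}
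 Q=\iint g\chi\,(P^+-P^-).
\end{equation}
Lemma~\ref{lem:energy} with $\varphi=\mu^{\mp1}$ and $\rho=0$ gives
\begin{equation}\label{eq:basic}
 \iint_D\frac{E^\pm}{h}\leq\frac{11}{(1-v)^2}\,\big(\max_J\mu\big)^2\big(\max_Jf\big)^2\,\|h\|_2^2 .
\end{equation}

\begin{lemma}[Lenses of small slope]\label{lem:flat}
Let $Q_0=\int_{\Sn}\big(\int_a^bf\big)\big(\int_a^bg\big)\,d\theta$. Then
\[
 |Q-Q_0|\leq v\iint_D\mu\,\big(g(b)|V^+|+g(a)|V^-|\big).
\]
\end{lemma}

\begin{proof}
The functions $\Gamma^+(s,\theta)=\int_s^{\pi/2}g\chi\,ds'$ and $\Gamma^-(s,\theta)=\int_0^sg\chi\,ds'$ are Lipschitz. By \eqref{eq:weak},
\[
 \pm\iint g\chi P^\pm=\iint\Gamma^\pm f\chi-\iint\mu\nabla\Gamma^\pm\cdot V^\pm .
\]
The first terms on the right add up to $Q_0$. By Lemma~\ref{lem:energy}, $\nabla\Gamma^\pm\cdot V^\pm$ vanishes almost everywhere outside $D$. In $D$ we have $\nabla\Gamma^+=\varsigma g(b)\nabla b$ and $\nabla\Gamma^-=-\varsigma g(a)\nabla a$.
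\end{proof}

\begin{lemma}[Thin lenses]\label{lem:thin}
There are $\eta,c>0$, depending only on $n,v,J,f,g$, such that $Q\geq c\|h\|_2^2$ whenever $\|h\|_\infty\leq\eta$.
\end{lemma}

\begin{proof}
All constants may depend on $n,v,J,f,g$. Put $\xi=\mu g/f$ and
\[
 W=\limsup_{\tau\to0}\frac1\tau\iint_{Z_\tau}E^+ .
\]
We apply \eqref{eq:energy} to $U^+$ with the weight $\xi(1-\zeta)$, use \eqref{eq:cutoff}, and let $\tau\to0$. We do the same for $U^-$ with the corresponding cutoff below $a$. This gives
\[
 2\iint g\chi P^+\geq cW-C\iint_DE^+,\qquad -2\iint g\chi P^-\geq-C\iint_DE^- .
\]
By \eqref{eq:basic},
\begin{equation}\label{eq:QW}
 Q\geq cW-C\|h\|_\infty\|h\|_2^2 .
\end{equation}
It remains to show that $W\geq c\|h\|_2^2$.

Let $\psi$ be Lipschitz on $\Sn$. We apply \eqref{eq:weak} to $U^+$ with $\Psi=\psi\,(1-\zeta)$ and let $\tau\to0$. The Cauchy--Schwarz inequality and \eqref{eq:basic} give
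\begin{equation}\label{eq:test}
 \iint\psi f\chi\leq C\|\psi\|_2\,W^{1/2}+C\|h\nabla\psi\|_2\,\|h\|_2 .
\end{equation}

For $0<\gamma<1$ let $h^*(\theta)=\max_{\theta'}\big(h(\theta')-\gamma\,d(\theta,\theta')\big)$. This function is $\gamma$-Lipschitz, and $h^*\geq h$. Suppose that $h^*(\theta)>0$ and that the maximum is attained at $\theta'$. Since $h$ is $2$-Lipschitz, $h\geq h(\theta')/2$ on the spherical ball of radius $h(\theta')/4$ about $\theta'$. This ball lies in the ball of radius $2h(\theta')/\gamma$ about $\theta$. Hence $h^*$ is at most $C\gamma^{1-n}$ times the Hardy--Littlewood maximal function of $h$, and so $\|h^*\|_2\leq C\gamma^{1-n}\|h\|_2$.

Now take $\psi=\varsigma\,h^*\min\{1,h/t\}$ with $t>0$. Then $h|\nabla\psi|\leq\gamma h+2h^*\mathbf 1_{\{0<h<t\}}$ almost everywhere. Letting $t\to0$ in \eqref{eq:test}, we get
\[
 \big(\min_Jf\big)\|h\|_2^2\leq C\gamma^{1-n}\|h\|_2\,W^{1/2}+C\gamma\|h\|_2^2,
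\]
where $C$ does not depend on $\gamma$. For $\gamma$ small enough this yields $W\geq c\|h\|_2^2$.
\end{proof}

\section{Sections and Caps in the Projective Model}

We use the projective model of $\Sp^n(\lambda)$ centered at $p$, in the form given by Besau and Werner \cite[Sec.~3.2]{BW}. For $\lambda>0$ it represents the open hemisphere about $p$. In this model hyperplanes, convex bodies and balls about $p$ are Euclidean ones. The volume element, and the area element of a hypersurface with Euclidean unit normal $N$, are the Euclidean ones multiplied by
\[
 (1+\lambda|x|^2)^{-\frac{n+1}2}\qquad\text{and}\qquad(1+\lambda(x\cdot N)^2)^{\frac12}(1+\lambda|x|^2)^{-\frac n2},
\]
respectively. Let $t$ be the Euclidean radius of $B(p,r)$. The dilation $x\mapsto x/t$ rescales the metric by a constant and replaces $\lambda$ by $\kappa=\lambda t^2>-1$. We may therefore assume that $B(p,r)$ is the Euclidean unit ball, so that $H_u=\{x\cdot u=1\}$.

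Outside the unit ball we use the coordinates
\[
 x=\theta/\sin s,\qquad 0<s<\pi/2,\quad\theta\in\Sn .
\]
Suppose that $K$ contains the centered Euclidean ball of radius $1/v>1$. Then $x\in K$ if and only if $s\geq s_K(\theta)$, where $\sin s_K$ is the restriction to $\Sn$ of the Minkowski functional of $K$. The Euclidean gradient of that functional has length at most $v$, that is,
\[
 \sin^2s_K+\cos^2s_K\,|\nabla s_K|^2\leq v^2 .
\]
Hence $s_K$ is $v$-Lipschitz and $\sin s_K\leq v$. Two such bodies $K$ and $L$ define a lens of slope $v$ by
\[
 a=\min\{s_K,s_L\},\qquad b=\max\{s_K,s_L\},\qquad\varsigma=\operatorname{sgn}(s_L-s_K),
\]
and $\chi=\mathbf 1_K-\mathbf 1_L$ almost everywhere. From now on $Q$ is formed with the weights
\begin{equation}\label{eq:fg}
 f(s)=\frac{\cos s}{(\sin^2s+\kappa)^{(n+1)/2}},\qquad g(s)=\frac{\cos^{n-2}s}{(\sin^2s+\kappa)^{n/2}} .
\end{equation}

The volume element is $f\,ds\,d\theta$. A point of $H_u$ satisfies $\theta\cdot u=\sin s$ and has Euclidean distance $\cot s$ from $u$. Using polar coordinates in $H_u$ for the second formula, we find, for almost every $u$,
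\begin{align}
 (C_K-C_L)(u)&=\int f(s)\int_{\{\theta\cdot u\geq\sin s\}}\chi(s,\theta)\,d\theta\,ds,\label{eq:C}\\
 (S_K-S_L)(u)&=\sqrt{1+\kappa}\int g(s)\int_{\Sn\cap u^\perp}\chi(s,u\sin s+u'\cos s)\,du'\,ds.\label{eq:S}
\end{align}

\subsection{The basic identity}

Let $G_k$ be the Legendre polynomial of dimension $n$ and degree $k$, normalized by $G_k(1)=1$. Let $\omega$ be the measure of $\mathbb S^{n-2}$, let $\Lambda_k=k(k+n-2)$, and put
\[
 y_k(s)=\omega\int_{\sin s}^1G_k(x)(1-x^2)^{\frac{n-3}2}dx,\qquad\text{so that}\qquad\mu y_k'=-\omega\,G_k(\sin s).
\]
By the Funk--Hecke formula \cite[Ch.~3]{Groemer}, the inner integrals in \eqref{eq:C} and \eqref{eq:S} multiply spherical harmonics of degree $k$ by $y_k(s)$ and by $\omega G_k(\sin s)$, respectively. Integrating the Legendre equation
\[
 \big((1-x^2)^{\frac{n-1}2}G_k'\big)'=-\Lambda_k(1-x^2)^{\frac{n-3}2}G_k
\]
from $\sin s$ to $1$, we obtain
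\begin{equation}\label{eq:ode}
 (\mu y_k')'+\Lambda_k\mu y_k=0 .
\end{equation}
This is a form of Darboux's classical equation for spherical means, and it is the homogeneous equation \eqref{eq:wave} in degree $k$.

Put $\ell_k=(1+\Lambda_k)^{1/2}$ and $N_k^2=\ell_k^2y_k(0)^2+y_k'(0)^2>0$. Let $z_k$ be the solution of \eqref{eq:ode} with
\[
 z_k(0)=-y_k'(0)/N_k^2,\qquad z_k'(0)=\ell_k^2y_k(0)/N_k^2 .
\]
Then $\mu(y_kz_k'-z_ky_k')=1$, and every combination $x=Ay_k+Bz_k$ satisfies
\begin{equation}\label{eq:orth}
 \ell_k^2x(0)^2+x'(0)^2=A^2N_k^2+B^2\ell_k^2/N_k^2 .
\end{equation}

Fix a real orthonormal basis $(Y_j)$ of spherical harmonics. In formulas involving $j$, the letter $k$ denotes the degree of $Y_j$. With $\chi_j(s)=\int\chi Y_j\,d\theta$ we set
\[
 \alpha_j=\int f\chi_jy_k,\qquad\beta_j=\int f\chi_jz_k,\qquad\tilde\alpha_j=\int g\chi_j\mu y_k',\qquad\tilde\beta_j=\int g\chi_j\mu z_k' .
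\]

\begin{proposition}\label{prop:identity}
We have $\alpha_j=\int(C_K-C_L)Y_j$ and $\sqrt{1+\kappa}\,\tilde\alpha_j=-\int(S_K-S_L)Y_j$. Moreover,
\begin{equation}\label{eq:identity}
 Q=\sum_j\big(\alpha_j\tilde\beta_j-\tilde\alpha_j\beta_j\big).
\end{equation}
In particular, $Q=0$ if $S_K=S_L$ and $C_K=C_L$.
\end{proposition}

\begin{proof}
The first statement follows from \eqref{eq:C}, \eqref{eq:S} and the Funk--Hecke formula. By variation of constants, the $j$-th coefficient of $U^+-U^-$ is
\begin{equation}\label{eq:coef}
 \int\big(z_k(s)y_k(s')-y_k(s)z_k(s')\big)f(s')\chi_j(s')\,ds'=\alpha_jz_k(s)-\beta_jy_k(s).
\end{equation}
Insert this in \eqref{eq:Q} and apply Parseval's identity.
\end{proof}

\section{Determination in Real Space Forms}

Let $K,L\in\K(r_1,r_2)$. Unless stated otherwise, constants in this section depend only on $n,\lambda,r,r_1,r_2$. The slope $v<1$ and the interval $J$ can be chosen in terms of these parameters, and $h$ is pointwise comparable to $|\varrho_K-\varrho_L|$. We abbreviate
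\[
 \mathcal D=\|S_K-S_L\|_{H^{n/2-1}}+\|C_K-C_L\|_{H^{n/2}} .
\]

\begin{lemma}\label{lem:data}
We have $\mathcal D\leq C\|h\|_2$ and $|Q|\leq C\,\mathcal D\,\|h\|_2$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:energy} for $U^-$ with the weight $\mu$, together with \eqref{eq:basic}, gives
\[
 \int E^-(0,\theta)\,d\theta\leq2\iint_Df|P^-|\leq C\|h\|_2^2 .
\]
Near $s=0$ we have $U^+=0$. Therefore \eqref{eq:coef} and \eqref{eq:orth} yield
\begin{equation}\label{eq:first}
 \sum_j\big(\alpha_j^2\ell_k^2/N_k^2+\beta_j^2N_k^2\big)\leq C\|h\|_2^2 .
\end{equation}
Here the single term with $k=0$ is bounded directly from its definition, and $\ell_k^2\leq2\Lambda_k$ for $k\geq1$.

Next let $U=\sum(A_jy_k+B_jz_k)Y_j$ be a finite sum. It solves \eqref{eq:wave} with $F=0$. Inequality \eqref{eq:energy} with the upper signs and the weight $e^{-\sigma}/\mu$ gives, as $\delta\to0$, the bound $\iint_DE/h\leq C\int E(0,\theta)\,d\theta$. Hence
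\[
 \sum_j(A_j\tilde\alpha_j+B_j\tilde\beta_j)=\iint g\chi P\leq C\|h\|_2\Big(\sum_j\big(A_j^2N_k^2+B_j^2\ell_k^2/N_k^2\big)\Big)^{1/2}.
\]
By duality,
\begin{equation}\label{eq:second}
 \sum_j\big(\tilde\alpha_j^2/N_k^2+\tilde\beta_j^2N_k^2/\ell_k^2\big)\leq C\|h\|_2^2 .
\end{equation}

For even $k$ one has
\[
 |G_k(0)|=\frac{\Gamma(\frac{n-1}2)\,\Gamma(\frac{k+1}2)}{\sqrt\pi\;\Gamma(\frac{k+n-1}2)},
\]
and $G_k(0)=0$ for odd $k$. For $k\geq1$, $(n-1)G_k'/\Lambda_k$ is the Legendre polynomial of dimension $n+2$ and degree $k-1$, see \cite[Ch.~3]{Groemer}. Since $y_k'(0)=-\omega G_k(0)$ and, for $k\geq1$, $y_k(0)=\omega G_k'(0)/\Lambda_k$, it follows that $N_k$ is comparable to $\ell_k^{1-n/2}$. By Proposition~\ref{prop:identity}, $\mathcal D^2$ is thus comparable to $\sum_j(\alpha_j^2\ell_k^2+\tilde\alpha_j^2)/N_k^2$. Both claims now follow from \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality in \eqref{eq:identity}.
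\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

By Lemma~\ref{lem:data} it suffices to show that $Q\geq c\|h\|_2^2$. If $\|\varrho_K-\varrho_L\|_\infty$ is small, this is Lemma~\ref{lem:thin}.

For the last assertion let $t<t_1<t_2$ be the Euclidean radii, before rescaling, of the balls of radius $r<r_1<r_2$. We may take
\[
 v=t/t_1,\qquad J=[\arcsin(t/t_2),\arcsin(t/t_1)].
\]
On $J$ the quantity $\sin^2s+\kappa$ lies between the positive numbers $t^2(t_2^{-2}+\lambda)$ and $t^2(t_1^{-2}+\lambda)$. So, for $t\leq t_1/2$, the quantities $\max_J\mu$, $\max_Jf/\min_Jf$ and $\max_Jg/\min_Jg$ are bounded independently of $r$. Lemma~\ref{lem:flat}, the Cauchy--Schwarz inequality and \eqref{eq:basic} give
\[
 Q\geq(1-C'v)\big(\min_Jf\big)\big(\min_Jg\big)\|h\|_2^2,
\]
with $C'$ independent of $r$. Since $v\to0$ as $r\to0$, the theorem follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:finite}]
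The radial functions of the bodies in $\K(r_1,r_2)$ are uniformly bounded and uniformly Lipschitz. They therefore form a totally bounded subset of $C(\Sn)$. By Theorem~\ref{thm:local}, distinct bodies with the same data are more than $\eta$ apart in this space.
\end{proof}

\section{Determination in Euclidean Space}

The threshold $r_0$ obtained above depends on the dimension and on the ratio $r_2/r_1$. We now remove both dependences for $\lambda=0$. The weights $f$ and $g$ decay at the rate $n/s$, so the main part of $Q$ should come from a layer of width about $a/n$ along $\{s=a\}$. The difficulty is that a very elongated part of one body, where $a$ is small, influences the solution far away.

Throughout this section $\kappa=0$, the bodies contain the centered ball of radius $1/\eps$ with $\eps\leq1/32$, and $C$ denotes \emph{absolute} constants. The lens has slope $\eps$, and $s\leq2\eps$ on $D$. Put
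\[
 w=fg=\frac{\cos^{n-1}s}{\sin^{2n+1}s},\qquad h_0=\min\{h,a/n\},\qquad M=\int_{\Sn}w(a)\,h_0^2\,d\theta .
\]
Then $M>0$ unless $K=L$. For $0<s\leq1/16$ we have
\begin{equation}\label{eq:weights}
 0\leq-\frac{f'}f,\ -\frac{g'}g\leq\frac{2n}s,\qquad \frac{f^2}\mu=w\cot s\leq\frac ws,\qquad\mu g^2=w\tan s\leq2sw .
\end{equation}
From $\cot s\geq1/s-s/2$ and $\tan s\geq s$ we get $-w'/w\geq(2n+1)/s-3s/2$. Hence
\begin{equation}\label{eq:decay}
 w(s)\leq2\,w(s')\,(s'/s)^{2n+1}\qquad\text{for }0<s'\leq s\leq1/16 .
\end{equation}

To account for elongated parts we introduce the positive Lipschitz function
\[
 m(s,\theta)=\min\big\{a(\theta'):d(\theta,\theta')\leq2(s-a(\theta))_+\big\}.
\]
On $D$ it satisfies
\begin{equation}\label{eq:m}
 a-2\eps(s-a)\leq m\leq a,\qquad \partial_sm+|\nabla m|\leq0\quad\text{a.e.}
\end{equation}
For the second property, move $\theta$ by a small distance $t$ and increase $s$ by $t$. The radius in the definition of $m$ grows by at least $2(1-\eps)t\geq t$. So the new ball contains the old one, and $m$ does not increase.

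We put
\[
 \Omega=(s/m)^{\frac n4+1},\qquad\rho_D=\frac n{8s}+\frac{1-\eps}h,\qquad \mathcal N(A)=\iint_A\frac{w\,\Omega}{\rho_D}\quad\text{for Borel sets }A\subseteq D .
\]
A subscript $A$ will indicate solutions with the source $f\chi\mathbf 1_A$.

\begin{lemma}\label{lem:bilinear}
For Borel sets $A,A'\subseteq D$,
\[
 \iint_{A'}g\sqrt{\mu E_A^\pm}\leq C\sqrt{\mathcal N(A)\,\mathcal N(A')} .
\]
\end{lemma}

\begin{proof}
We use the weight $\varphi=m(m/s)^{n/4}$ for the forward solution and $\varphi=s(s/m)^{n/4}$ for the backward solution. By \eqref{eq:m} and $\nu\leq n/(8s)$, the hypothesis of Lemma~\ref{lem:energy} holds with $\rho=n/(8s)$. On $D$ both weights lie between $s/\Omega$ and $s\Omega$. With \eqref{eq:weights} we obtain
\[
 \iint_D\rho_D\,\frac s\Omega\,E_A^\pm\leq11\,\mathcal N(A),\qquad\iint_{A'}\frac{\mu g^2\,\Omega}{\rho_D\,s}\leq2\,\mathcal N(A').
\]
The Cauchy--Schwarz inequality completes the proof.
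\end{proof}

The next lemma shows that $\mathcal N$ is concentrated near $\{s=a\}$. The averaging in the second half of its proof is the one familiar from Marcinkiewicz integrals, see \cite[Ch.~I]{Stein}.

\begin{lemma}\label{lem:tail}
For $T\geq1$ let $D_T=\{(s,\theta)\in D:s\geq(1+T/n)a(\theta)\}$. If $\eps$ is smaller than an absolute constant, then
\[
 \mathcal N(D)\leq CM\qquad\text{and}\qquad\mathcal N(D_T)\leq C\big(T^{-1}+\eps^{1/4}\big)M .
\]
\end{lemma}

\begin{proof}
Let $D'$ be the part of $D$ where $s/m\leq1/(2\eps)$, and let $D''=D\setminus D'$.

\emph{The part $D'$.} Write $t=s/m$. By \eqref{eq:m},
\[
 a/m\leq1+2\eps(t-1)\leq t^{1/4}.
\]
The last inequality holds at $t=1$ and at $t=1/(2\eps)\geq16$, and hence in between by concavity. Thus $s/m\leq(s/a)^{4/3}$, and $\Omega\leq(s/a)^{(n+4)/3}\leq(s/a)^n$. Also $1/\rho_D\leq8\min\{s/n,h\}\leq8h_0s/a$. By \eqref{eq:decay},
\[
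 \frac{w\,\Omega}{\rho_D}\leq16\,w(a)\,h_0\,(a/s)^n\quad\text{on }D'.
\]
Since $\int_a^b(a/s)^n\,ds\leq2h_0$, we get $\mathcal N(D')\leq32M$. If $D_T$ has a point above $\theta$, then $h_0(\theta)=a(\theta)/n$, and
\[
 \int_{(1+T/n)a}^\infty(a/s)^n\,ds=\frac a{n-1}\Big(1+\frac Tn\Big)^{1-n}\leq\frac{4h_0}T .
\]
Therefore $\mathcal N(D'\cap D_T)\leq64M/T$.

\emph{The part $D''$.} Let $(s,\theta)\in D''$, and let the minimum defining $m=m(s,\theta)$ be attained at $\theta_0$. Consider any $\theta'$ with $d(\theta',\theta_0)\leq m$, and write $a'=a(\theta')$. Then
\[
 m/2\leq a'\leq2m,\qquad d(\theta,\theta')\leq3s,\qquad s\geq a'/(4\eps).
\]
Moreover $b(\theta')\geq b(\theta)-3\eps s\geq s/2\geq4a'$, so $\theta'$ belongs to $\Theta=\{h_0=a/n\}$. By \eqref{eq:decay},
\[
 \frac{w\,\Omega}{\rho_D}(s,\theta)\leq2w(a')\Big(\frac{a'}s\Big)^{2n+1}\Big(\frac{2s}{a'}\Big)^{\frac n4+1}\frac{8s}n .
\]
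We average this inequality over the admissible $\theta'$, which form a ball of radius $m\geq a'/2$. Then we integrate over $D''$ and exchange the order of integration. For fixed $\theta'$ and $s$, the point $\theta$ lies in a ball of radius $3s$. On $\Sn$, the measures of balls of radii $3s$ and $a'/2$ have ratio at most $(6s/a')^{n-1}$. Substituting $s=a't$, we find
\[
 \mathcal N(D'')\leq C^n\int_\Theta w(a)\,\frac{a^2}n\,d\theta\int_{1/(4\eps)}^\infty t^{-3n/4}\,dt .
\]
For $n\geq2$ we have $3n/4-1\geq n/4$, so the last integral is at most $(4/n)(4\eps)^{n/4}$. Hence $\mathcal N(D'')\leq(C\eps^{1/4})^nM$. This is at most $C\eps^{1/4}M$ once $C\eps^{1/4}\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We normalize $p=0$ and $r=1$, and put $\eps=1/R$. Let $T\geq1$, and assume that $\eps$ is so small that Lemma~\ref{lem:tail} applies and $(1+T)\eps<1$. Put
\[
 b_1=\min\{b,(1+T/n)a\},\qquad A=D\setminus D_T=\{a<s<b_1\}.
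\]
Then $(a,b_1,\varsigma)$ is a lens of slope $(1+T)\eps$. Denote by $Q(A)$ and $Q_0(A)$ its quantities from \eqref{eq:Q} and Lemma~\ref{lem:flat}.

Split both occurrences of $\chi$ in $Q$, in the source and in the integral, according to $D=A\cup D_T$. Lemmas~\ref{lem:bilinear} and~\ref{lem:tail} bound the three terms that involve $D_T$, and give
\[
 |Q-Q(A)|\leq C\sqrt{\mathcal N(D)\,\mathcal N(D_T)}\leq C\big(T^{-1}+\eps^{1/4}\big)^{1/2}M .
\]

By \eqref{eq:weights}, on $A$ we have $g(b_1)\leq g(s)$ and $g(a)\leq e^{2T}g(s)$. Lemmas~\ref{lem:flat}, \ref{lem:bilinear} and~\ref{lem:tail} therefore give
\[
 |Q(A)-Q_0(A)|\leq(1+T)\eps\,e^{2T}\iint_Ag\,\Big(\sqrt{\mu E_A^+}+\sqrt{\mu E_A^-}\Big)\leq C(1+T)e^{2T}\eps\,M .
\]

Finally, $b_1\geq a+h_0$. On $[a,a+h_0]$ we have $f\geq e^{-2}f(a)$ and $g\geq e^{-2}g(a)$, again by \eqref{eq:weights}. Thus $Q_0(A)\geq e^{-4}M$, and altogether
\[
 Q\geq\Big(e^{-4}-C\big(T^{-1}+\eps^{1/4}\big)^{1/2}-C(1+T)e^{2T}\eps\Big)M .
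\]
We first fix $T$ large and then $c_0\leq1/32$ small, both absolute, so that $Q\geq\frac12e^{-4}M$ for all $\eps\leq c_0$. If $S_K=S_L$ and $C_K=C_L$, then $Q=0$ by Proposition~\ref{prop:identity}. Hence $M=0$ and $K=L$. \qed

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $p=0$, $r=1$ and $q=n/(R-1)$. Let $L$ be any convex body with $S_L=S_K=S$ and $C_L=C_K$, and fix $u\in\Sn$.

The cap $K\cap H_u^+$ contains the cone over $K\cap H_u$ with apex $Ru$, so $C_K(u)\geq S(u)/q$. The cone over the same section with apex $-Ru$ lies in $K$, so
\[
 S(-u)\geq\Big(\frac{R-1}{R+1}\Big)^{n-1}S(u)\geq e^{-2q}S(u).
\]
By Brunn's theorem, the function $t\mapsto\vol_{n-1}(L\cap\{x\cdot u=t\})$ is log-concave. Its values at $\pm1$ are $S(\pm u)>0$, so it is at most $S(u)e^{q(t-1)}$ for $t\geq1$. If $h_L$ denotes the support function of $L$, it follows that
\[
 \frac{S(u)}q\leq C_L(u)\leq\frac{S(u)}q\big(e^{q(h_L(u)-1)}-1\big).
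\]
Thus $h_L(u)\geq1+(\log2)/q\geq R/(2n)$ for all $u$. Both bodies therefore contain $B(0,R/(2n))$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Larger spheres}

By affine invariance, Theorem~\ref{thm:main} also holds with two concentric homothetic ellipsoids in place of the two balls. Convexity enters its proof only through the bounds on $s_K$ and $|\nabla s_K|$. The theorem therefore extends to star bodies whose Minkowski functionals with respect to $p$ are $(1/R)$-Lipschitz.

We have not tried to optimize $c_0$, and our argument does not give global uniqueness for $c_0R<r<R$. We conjecture that $Q>0$ for any two distinct convex bodies containing the sphere in their interiors. By Proposition~\ref{prop:identity}, this would remove the restriction on the radius in every dimension.

\end{document}
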